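# A sharp energy–momentum criterion for relative equilibria with arbitrary isotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman's stability theorem for relative equilibria assumes an invariant inner product on the Lie algebra and a definite Hessian on the symplectic slice. We replace both assumptions by one weaker condition, which gives stability modulo the symmetry group for every Lie group and every momentum value. We then prove a converse: the condition is necessary for stability that is robust under small changes of the velocity and the Hessian. The converse holds for proper actions under Lerman's inner product hypothesis, at regular momenta, and at all split momenta of real algebraic groups.

## 1. Introduction

Let a Lie group $G$ act on a symplectic manifold $(M,\omega)$ with equivariant moment map $\Phi:M\to\mathfrak g^*$. Let $m$ be a relative equilibrium of a smooth invariant Hamiltonian $h$. Put
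$$\mu=\Phi(m),\qquad H=G_\mu,\qquad K=G_m .$$
We assume throughout that $K$ is compact, as it is when $G$ or $H$ acts properly. A dot denotes the coadjoint action of a group or Lie algebra.

A *velocity* is an element $\xi\in\mathfrak h$ with $d(h-\langle\Phi,\xi\rangle)(m)=0$. The velocities form a coset of $\mathfrak k$. The *symplectic slice* $V=\ker d\Phi_m/T_m(Hm)$ is a symplectic representation of $K$, with moment map $\langle\Phi_V(v),\eta\rangle=\frac12\omega(\eta v,v)$. Half the Hessian of $h-\langle\Phi,\xi\rangle$ induces a quadratic form $Q_\xi$ on $V$, and
$$Q_{\xi+\eta}=Q_\xi-\langle\Phi_V,\eta\rangle\qquad(\eta\in\mathfrak k).\tag{1.1}$$

For a subgroup $G'\subset G$, the point $m$ is *$G'$-stable* if, for every $G'$-invariant neighbourhood of $m$, all trajectories starting close enough to $m$ stay in it for all $t\in\mathbb R$.

The momentum $\mu$ is *split* if $\mathfrak h$ has an $H$-invariant complement in $\mathfrak g$. It is *regular* if the dimension of coadjoint orbits is constant near $\mu$.

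### Previous results

* Lerman [L], extending Patrick [P], proved $H$-stability when $H$ acts properly, $\mathfrak g$ has an $H$-invariant inner product, and $Q_\xi$ is definite for the velocity orthogonal to $\mathfrak k$. See also Lerman–Singer [LS] and Ortega–Ratiu [OR].
* Montaldi and Rodríguez-Olmos [MR1], [MR2, Theorem 3.6] showed that, given the inner product, any velocity may be used. Another proof is in [KG]. This is the strongest general Hessian test with isotropy that I know of.
* Montaldi [M] proved that a strict extremum of the reduced Hamiltonian is $G$-stable when $\mathfrak g^*/G$ is Hausdorff.
* Patrick, Roberts and Wulff [PRW1] treated non-Hausdorff orbit spaces for free actions. They give a topological test using the "$T_2$-set" of leaves that cannot be separated from the given leaf, and Hessian tests for "tame" velocities. In [PRW2] they treat one Euclidean group with circle isotropy.

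All these tests are sufficient conditions.

### The criterion

Fix a $K$-invariant complement $\mathfrak q$ of $\mathfrak h$ in $\mathfrak g$, chosen $H$-invariant if $\mu$ is split. Identify $\mathfrak h^*$ with the annihilator of $\mathfrak q$.

Call a path $\nu:[0,1]\to\mathfrak h^*$ *orbital* if $\dot\nu=\lambda\cdot(\mu+\nu)$ for some continuous path $\lambda$ in $\mathfrak g$. Let $Z_r$ be the set of limits $\lim\nu_n(1)$, where the $\nu_n$ are orbital paths in the ball $|\nu|\le r$ and $\nu_n(0)\to0$. Define closed cones in $\mathfrak h^*$ by
$$\mathcal Z=\bigcap_{r>0}\overline{\mathbb R_{\ge0}Z_r},\qquad Z(\mathfrak h)=\{\lim g_n\cdot\nu_n:\ g_n\in H^0,\ \nu_n\to0\}.$$
The cone $\mathcal Z$ is the tangent cone to a local version of the $T_2$-set of [PRW1]. The cone $Z(\mathfrak h)$ is easier to compute. It is zero for compact $\mathfrak h$, the nilpotent cone for semisimple $\mathfrak h$, and $\{(q\wedge p,0):q,p\in\mathbb R^n\}$ for $\mathfrak{se}(n)$.

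By Lemma 1 below, $\mathcal Z\subset Z(\mathfrak h)$ if $\mu$ is split. Also $\mathcal Z=0$ if $\mu$ is regular or if $\mathfrak g$ has an $H$-invariant inner product.

Put
$$\Sigma=\{(\nu,v)\in\mathfrak h^*\times V:\ \nu|_{\mathfrak k}=\Phi_V(v)\},\qquad E_h(\nu,v)=\langle\nu,\xi\rangle+Q_\xi(v).$$
By (1.1), the function $E_h$ on $\Sigma$ does not depend on the choice of velocity. It records the velocity and the slice Hessian, and it ranges over a finite-dimensional vector space. Our criterion is:

$$E_h(\nu,v)\neq0\quad\text{for every nonzero }(\nu,v)\in\Sigma\text{ with }\nu\in\mathcal Z.\tag{$\star$}$$

**Definition.** The point $m$ is *robustly $G'$-stable* if it is $G'$-stable for every smooth invariant $h'$ that has $m$ as a relative equilibrium and has $E_{h'}$ sufficiently close to $E_h$.

Any stability test that imposes an open condition on the velocity and slice Hessian proves robust stability. This includes the tests in [P, L, LS, OR, MR1, MR2].

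**Theorem A.** *Let $G$ and $\mu$ be arbitrary. If $(\star)$ holds, then $m$ is robustly $G$-stable. If in addition $\mu$ is split and $\mathfrak q$ has an $H$-invariant inner product, then $m$ is robustly $H$-stable.*

No invariant inner product on $\mathfrak h$ is assumed, no $Q_\xi$ need be definite, and the velocity need not be tame.

Call a Lie group *algebraic* if it is isomorphic to an open subgroup of the group of real points of a real linear algebraic group. Compact groups, Euclidean groups and the classical groups are algebraic. If $G$ is algebraic, so is $H$.

**Theorem B.** *Let $G$ act properly, and assume one of the following:*

1. *$\mathcal Z=0$;*
2. *$\mu$ is split and $H$ is algebraic.*

*Then $m$ is robustly $G$-stable if and only if $(\star)$ holds.*

*In case 2 the equivalence also holds with $Z(\mathfrak h)$ in place of $\mathcal Z$. In that case robust stability moreover forces the unipotent radical of $H$ to be at most two-step nilpotent, with a Levi factor acting on it through a compact group.*

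Since $H$-stability implies $G$-stability, we obtain the sharp form of Lerman's theorem.

**Corollary.** *Let $G$ act properly, and let $\mathfrak g$ have an $H$-invariant inner product. Then $m$ is robustly $H$-stable if and only if $Q_\xi$ does not vanish on $\Phi_V^{-1}(0)\setminus\{0\}$.*

The limiting argument in Theorem A is the confinement argument of [M, PRW1], followed by a weighted rescaling. For compact $G$, Theorem A can also be deduced from [M]. What is new is the general test $(\star)$ and, above all, its necessity.

Theorem B has two limits. It does not say that the given $h$ is unstable when $(\star)$ fails, since other terms of $h$ may stabilise it. Also, I do not prove the converse for non-split $\mu$ with $\mathcal Z\ne0$.

## 2. The local model and the proof of Theorem A

For Theorem A we may assume that $G$ acts properly. Indeed, let $M'$ be a small $K$-invariant submanifold through $m$, complementary to the orbit. Then $G\times_KM'\to M$ is an equivariant local diffeomorphism from a proper $G$-space. Stability of the pulled-back system implies stability in $M$.

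On $P=\mathfrak h^*\times V$, use $K$-invariant Euclidean norms to define a *size*, and define dilations:
$$\|(\nu,v)\|=(|\nu|^2+|v|^4)^{1/2},\qquad \delta_s(\nu,v)=(s\nu,\sqrt s\,v)\quad(s>0).$$
The dilation $\delta_s$ preserves $\Sigma$ and multiplies both the size and $E_h$ by $s$.

Choose a $K$-invariant splitting $\mathfrak h=\mathfrak k\oplus\mathfrak m$. The map $(\rho,v)\mapsto(\rho+\Phi_V(v),v)$ identifies $\mathfrak m^*\times V$ with $\Sigma$.

The Marle–Guillemin–Sternberg normal form (see [BL, RWL]) identifies a neighbourhood of $Gm$ with a neighbourhood of the zero section in $G\times_K\Sigma$. Here $m=[1,0,0]$ and $\Phi[g,\nu,v]=g\cdot(\mu+\nu)$. On vectors $(g\lambda_i,\dot\nu_i,\dot v_i)$ the symplectic form is
$$\langle\dot\nu_2,\lambda_1\rangle-\langle\dot\nu_1,\lambda_2\rangle+\langle\mu+\nu,[\lambda_1,\lambda_2]\rangle+\omega(\dot v_1,\dot v_2).$$
Note that
$$\langle\mu+\nu,[\cdot,\cdot]\rangle\text{ is nondegenerate on }\mathfrak q\text{ for small }\nu.\tag{2.1}$$

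Near $Gm$, write $h[g,x]=F(x)$ with $F$ a $K$-invariant smooth function on $P$. With the convention $\iota_{X_f}\omega=df$, the trajectories of $h$ are the images of the solutions of the bundle equations (cf. [RWL])
$$\dot g=g\lambda,\qquad \dot\nu=-\lambda\cdot(\mu+\nu),\qquad \dot v=X_{F(\nu,\cdot)}(v).\tag{2.2}$$
Here $\lambda\in D_\nu F+\mathfrak q$ is determined, using (2.1), by the requirement $\dot\nu|_{\mathfrak q}=0$. Indeed, $K$-invariance of $F$ and $\mathfrak q$ makes this vector field tangent to $G\times\Sigma$, and its contraction with the form above is $dF$.

Thus $m$ is $G$-stable exactly when $0\in\Sigma$ is Lyapunov stable for the $(\nu,v)$-equations.

If $\mu$ is split, then $\lambda=D_\nu F\in\mathfrak h$. The $(\nu,v)$-equations are then those of the Hamiltonian vector field $X_F$ on the Poisson manifold $P$. Its symplectic leaves are the components of the sets $\mathcal O\times V$, with $\mathcal O$ a coadjoint orbit of $H$.

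In the coordinates $(\rho,v)$, the point $m$ is a relative equilibrium exactly when $D_v(F|_\Sigma)(0)=0$. Then $\xi=D_\rho(F|_\Sigma)(0)\in\mathfrak m$ is a $K$-fixed velocity, and $Q_\xi=\frac12D_v^2(F|_\Sigma)(0)$ is $K$-invariant. The remaining Taylor terms are $O(|\rho|^2+|\rho||v|+|v|^3)$, so
$$F(x)=F(0)+E_h(x)+O(\|x\|^{3/2})\qquad(x\in\Sigma).\tag{2.3}$$

Conversely, for a proper action, any $K$-invariant smooth function on $P$, cut off outside a neighbourhood of $0$, defines an invariant Hamiltonian on $M$. We use this to construct perturbations.

**Lemma 1.** *If $\mu$ is split, then $\mathcal Z\subset Z(\mathfrak h)$. If $\mathfrak g$ has an $H$-invariant inner product, or if $\mu$ is regular, then $\mathcal Z=0$.*

*Proof.* Consider an orbital path in a small ball. If $\mu$ is split, restrict the equation $\dot\nu=\lambda\cdot(\mu+\nu)$ to $\mathfrak q$. By (2.1), the $\mathfrak q$-component of $\lambda$ vanishes. Hence the path lies in one $H^0$-orbit, which proves the first claim.

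An $H$-invariant inner product makes $\mu$ split and gives $Z(\mathfrak h)=0$.

If $\mu$ is regular, the restriction map $\mathfrak g\cdot(\mu+\nu)\to\mathfrak q^*$ is onto by (2.1). It is therefore injective by dimension, and $\dot\nu=0$. ∎

*Proof of Theorem A.* By homogeneity, $(\star)$ says that $E_h$ has no zero on the compact set of points of size one in $\Sigma\cap(\mathcal Z\times V)$. This is an open condition, so it suffices to prove stability for $h$ itself.

Suppose $m$ is not $G$-stable. Then for every small $r>0$ there are solutions in $\Sigma$ that start arbitrarily near $0$ and reach size $r$. Stop them when they first do so. Their $\nu$-components are, after reparametrisation, orbital paths in the ball of radius $r$. Passing to a limit of their endpoints and using conservation of energy, we get a point $y_r=(\nu_r,v_r)\in\Sigma$ with
$$\|y_r\|=r,\qquad \nu_r\in Z_r,\qquad F(y_r)=F(0).$$
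By (2.3), $E_h(\delta_{1/r}y_r)=O(r^{1/2})$.

Along some sequence $r\to0$, the points $\delta_{1/r}y_r$ converge to a point $(\nu,v)\in\Sigma$ of size one, and $E_h(\nu,v)=0$. The sets $Z_r$ increase with $r$, so $\nu\in\mathcal Z$. This contradicts $(\star)$.

Now assume the additional hypothesis. Every point near $m$ has the form $[\exp(q)a,x]$, with $a\in H$ and with $q\in\mathfrak q$ and $x$ small. Since $\lambda\in\mathfrak h$ in (2.2), its trajectory is
$$[\exp(q)a(t),x(t)]=a(t)\,[\exp(\operatorname{Ad}_{a(t)^{-1}}q),x(t)],\qquad a(t)\in H.$$
The norm of $\operatorname{Ad}_{a(t)^{-1}}q$ is constant, and $x(t)$ stays small. Hence $m$ is $H$-stable. ∎

## 3. Constructing escaping trajectories

In Sections 3 and 4, $H$ is algebraic. Its coadjoint orbits are therefore embedded submanifolds.

The group $H\times Sp(V)$ acts on $P$ with equivariant moment map $J$, whose components are
$$J^{(\eta,A)}(\nu,v)=-\langle\nu,\eta\rangle+\tfrac12\omega(Av,v).$$
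For a compact subgroup $C$, write $J_C$ for its moment map. We embed $K$ diagonally, so that $\Sigma=J_K^{-1}(0)$. All choices of norms give comparable sizes, so we may take the size to be $C$-invariant.

**Definition.** The group $C$ *leaks* if there are $r>0$ and a $C$-invariant $f\in C^\infty(P)$, vanishing to infinite order at $0$, with the following property: $X_f$ has trajectories in $J_C^{-1}(0)$ that start arbitrarily near $0$ and reach size $r$.

We use these results of Sjamaar and Lerman [SL] on Hamiltonian actions of compact groups. The reduced space at zero is stratified by symplectic manifolds. The flow of an invariant function induces on each stratum the Hamiltonian flow of the induced function. Each connected component of the reduced space has a connected, open and dense stratum [SL, §5].

**Lemma 2.** *The group $C$ leaks in each of the following cases.*

*(a) There is a nonzero $y=(\nu,v)\in J_C^{-1}(0)$ with $\nu\in\mathfrak h\cdot\nu$.*

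*(b) There are coadjoint orbits $\mathcal O_n$, compact connected sets $\gamma_n\subset J_C^{-1}(0)\cap(\mathcal O_n\times V)$, and an $H$-invariant ideal $\mathfrak a\subset\mathfrak h$ such that:*

* *$\min_{\gamma_n}\|\cdot\|\to0$, while $\max_{\gamma_n}\|\cdot\|\ge 2r$ for a fixed $r>0$;*
* *$\nu|_{\mathfrak a}$ is nowhere zero on $\gamma_n$, and tends to zero uniformly on $\gamma_n$ as $n\to\infty$.*

*Proof.* (a) The vector $e=(\nu,v/2)$ is tangent at $y$ both to the ray $\{\delta_sy\}$ and to the symplectic leaf. Choose a covector $\vartheta$ at $y$ that the Poisson tensor sends to $e$. Since $e$ is fixed by $C_y$, averaging makes $\vartheta$ fixed by $C_y$.

By skew-symmetry, $\vartheta(e)=0$. For $\eta\in\mathfrak c$ we also have
$$\vartheta(\eta y)=-dJ^\eta(e)=-J^\eta(y)=0.$$
The group $C\times\mathbb R_{>0}$ acts properly on $P\setminus\{0\}$, with stabiliser $C_y$ at $y$, and $\vartheta$ annihilates the tangent space to its orbit. The slice theorem gives a $C\times\mathbb R_{>0}$-invariant smooth function $f_0$ with $f_0(y)=0$ and $df_0(y)=\vartheta$.

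Dilations multiply the Poisson tensor by positive constants. So along the ray, $f_0$ vanishes and $X_{f_0}$ is a nonzero outward tangent vector. The same holds for $f=e^{-1/\|x\|}f_0$.

By homogeneity, each derivative of $f_0$ grows at most like a power of $1/\|x\|$ near $0$. Hence $f$ extends smoothly to $P$ and vanishes to infinite order at $0$. The ray is a trajectory of $f$ in $J_C^{-1}(0)$.

(b) Let $\ell(\nu,v)$ be a $C$-invariant norm of $\nu|_{\mathfrak a}$. After passing to a subsequence, the sets $\ell(\gamma_n)$ lie in pairwise disjoint open intervals $I_n\subset(0,\infty)$. Put $O_n=\ell^{-1}(I_n)$.

Reduce the symplectic manifold $O_n\cap(\mathcal O_n\times V)$ by $C$ at zero. The image of $\gamma_n$ lies in one component of the reduced space. For large $n$, the connected dense stratum $\mathcal S$ of that component contains a smooth embedded arc $c$ from a point of size less than $\min_{\gamma_n}\|\cdot\|+1/n$ to a point of size greater than $r$.

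The covector field $\omega_{\mathcal S}(\dot c,\cdot)$ along $c$ annihilates $\dot c$. It is therefore the differential along $c$ of a compactly supported function on $\mathcal S$, and $c$ is a trajectory of that function.

Pull this function back to the preimage of $\mathcal S$, which is an embedded submanifold of $O_n$. Extend and average to obtain a $C$-invariant $f_n\in C_c^\infty(O_n)$. It has a trajectory in $J_C^{-1}(0)$ covering $c$.

Choose $\epsilon_n>0$ so small that $f=\sum\epsilon_nf_n$ converges in every $C^k$ norm. Each $f_n$ vanishes near $0$, so $f$ vanishes to infinite order there. On $O_n$ we have $f=\epsilon_nf_n$, so the trajectories just constructed persist, with time rescaled. ∎

## 4. The structure of groups that do not leak

**Lemma 3.** *Let $D=D_1\oplus\dots\oplus D_k$ be an orthogonal sum of unitary representations of a compact connected group $\Gamma$, with quadratic moment map $\phi$.*

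1. *The image $\phi(D)$ is closed.*
2. *There is a constant $c$ such that, for all $u,u'\in D$, some $u''\in D$ satisfies*
$$\phi(u'')=\phi(u'),\qquad |u''_j|^2\le|u_j|^2+c\,|\phi(u')-\phi(u)|\quad\text{for all }j.$$
3. *If $\phi^{-1}(0)=\{0\}$, the fibres of $\phi$ are compact and connected.*

*Proof.* Let $\phi_+(u)$ be the point of $\Gamma\cdot\phi(u)$ in a fixed closed Weyl chamber. Kirwan's convexity theorem says that the moment image of a compact connected Hamiltonian manifold meets the chamber in a convex polytope (see [LMTW, Theorem 1.1]). Apply it to $\Gamma\times U(1)^k$ acting on $\mathbb P(D)$. It follows that
$$\Delta=\{(\phi_+(u),|u_1|^2,\dots,|u_k|^2):u\in D\}$$
is a polyhedral cone. So its projection $\phi_+(D)$ is closed, which gives (1).

Hoffman's inequality [Ho] says that for a polyhedron $\Delta$ and a linear map $\pi$ there is a constant $c$ with
$$\operatorname{dist}(x,\Delta\cap\pi^{-1}(b))\le c\,|\pi x-b|\qquad(x\in\Delta,\ b\in\pi\Delta).$$
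Apply it to the first projection, and use $|\phi_+(u')-\phi_+(u)|\le|\phi(u')-\phi(u)|$ for an invariant Euclidean norm. This gives $u''$ with the required bounds and with $\phi_+(u'')=\phi_+(u')$. Moving $u''$ by an element of $\Gamma$ gives (2).

In (3), $\phi$ is proper by homogeneity. A proper moment map on a connected manifold has connected fibres [LMTW, Theorem 1.1]. ∎

Let $L$ be a maximal compact subgroup of $H$. By Mostow's theorem [Mo], $H=R\ltimes N$, where $N$ is the unipotent radical and $R\supset L$ is reductive. Write $\mathfrak r=\mathfrak s\oplus\mathfrak u$, where $\mathfrak s$ is the sum of the noncompact simple ideals and $\mathfrak u$ is the sum of the centre and the compact simple ideals. Let $S$ and $U$ be the corresponding connected subgroups.

In the next proposition $V=0$, so $P=\mathfrak h^*$ and $J_L^{-1}(0)$ is the annihilator $\mathfrak l^\circ$.

**Proposition 4.** *Suppose $L$ does not leak on $\mathfrak h^*$. Then $\mathfrak n$ is at most two-step nilpotent, and $R$ acts on $\mathfrak n$ through a compact group $\bar R$.*

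*Choose an $R$-invariant inner product on $\mathfrak n$. For $a,b\in\mathfrak n$ define $a\diamond b\in\mathfrak r^*$ by $\langle a\diamond b,\eta\rangle=\langle b,[\eta,a]\rangle$. Then*
$$Z(\mathfrak h)=\{\beta+a\diamond b:\ \beta\in\mathfrak s^*\text{ nilpotent},\ a,b\in\mathfrak n\}.\tag{4.1}$$

*Proof.* **Step 1: abelian subquotients.** Let $\mathfrak b\subset\mathfrak a\subset\mathfrak n$ be $H$-invariant ideals with $[\mathfrak a,\mathfrak a]\subset\mathfrak b$. We claim that
$$[\mathfrak h,a]\subset[\mathfrak l,a]+\mathfrak b\qquad\text{for all }a\in\mathfrak a.$$

Suppose this fails for some $a$. Since $\mathfrak l\cap\mathfrak a=0$, there is $p\in\mathfrak h^*$ that vanishes on $\mathfrak l+[\mathfrak l,a]+\mathfrak b$ but not on $[\mathfrak h,a]$. Then $p|_{\mathfrak a}\neq0$. The functional $a\cdot p$ is nonzero and vanishes on $\mathfrak l+\mathfrak a$, and $a\cdot(a\cdot p)=0$. Hence
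$$\exp(sa/\epsilon)\cdot(\epsilon p)=\epsilon p+s\,a\cdot p\qquad(0\le s\le1).$$
As $\epsilon\to0$, these segments satisfy Lemma 2(b) for $L$. This contradiction proves the claim.

It follows that each $L^0$-orbit in $\mathfrak a/\mathfrak b$ is open in its $H^0$-orbit. Being compact, it equals that orbit. So $H^0$ has bounded orbits on $\mathfrak a/\mathfrak b$, and the unipotent group $N$ acts trivially there.

**Step 2: the structure of $\mathfrak n$.** Suppose $\mathfrak n$ had nilpotency class $k\ge3$. Then the term $\mathfrak n^{k-1}$ of the lower central series $\mathfrak n=\mathfrak n^1\supset\mathfrak n^2\supset\cdots$ would be abelian and not central in $\mathfrak n$. This contradicts Step 1. So $\mathfrak z=[\mathfrak n,\mathfrak n]$ is central in $\mathfrak n$.

Choose an $R$-invariant splitting $\mathfrak n=W\oplus\mathfrak z$. By Step 1 applied to $\mathfrak n/\mathfrak z$ and to $\mathfrak z$, the group $R^0$ has bounded orbits on $\mathfrak n$. In the Cartan decomposition $R=L\exp\mathfrak p$, the elements of $\mathfrak p$ are diagonalisable over $\mathbb R$. They must therefore act trivially on $\mathfrak n$.

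Thus the image $\bar R$ of $R$ in $GL(\mathfrak n)$ is compact, and $\mathfrak s$ commutes with $\mathfrak n$. In particular $a\diamond b\in\bar{\mathfrak r}^*\subset\mathfrak u^*$.

**Step 3: the coadjoint action.** Take $W=\mathfrak z^\perp$, and write points of $\mathfrak h^*$ as $(\alpha,p,\tau)\in\mathfrak r^*\oplus W\oplus\mathfrak z$. Define a skew operator $B_\tau$ on $W$ by $\langle B_\tau w,w'\rangle=\langle\tau,[w',w]\rangle$. For $w\in W$ and $z\in\mathfrak z$,
$$(w+z)\cdot(\alpha,p,\tau)=(w\diamond p+z\diamond\tau,\ B_\tau w,\ 0).$$
Therefore
$$\exp(w+z)\cdot(\alpha,p,\tau)=(\alpha+\sigma,\ p',\ \tau),\tag{4.2}$$
where
$$p'=p+B_\tau w,\qquad \sigma=w\diamond\tfrac12(p+p')+z\diamond\tau .$$
In particular, for $a=w+z$, $b=p+\tau$ and $\epsilon>0$,
$$\exp(\epsilon^{-1}w+\epsilon^{-3}z)\cdot(\beta,\epsilon p,\epsilon^3\tau)=\bigl(\beta+a\diamond b+\tfrac\epsilon2\,w\diamond B_\tau w,\ \ \epsilon p+\epsilon^2B_\tau w,\ \ \epsilon^3\tau\bigr).\tag{4.3}$$

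For nilpotent $\beta\in\mathfrak s^*$, the Jacobson–Morozov theorem gives $\mathbb R_{>0}\beta\subset S\cdot\beta$ and $\beta\in\mathfrak s\cdot\beta$. So the point (4.3) lies in the $H^0$-orbit of $(\epsilon\beta,\epsilon p,\epsilon^3\tau)$. Letting $\epsilon\to0$ proves the inclusion $\supset$ in (4.1).

For the other inclusion, use $H^0=NSU$. The group $U$ preserves a norm on $\mathfrak h^*$, and $S$ changes only the $\mathfrak s^*$-component. So every element of $Z(\mathfrak h)$ has the form
$$\beta+\lim(\sigma_n,p_n',\tau_n),$$
where $\sigma_n$ and $p'_n$ arise as in (4.2) from data $w_n,z_n,p_n,\tau_n$ with $p_n,\tau_n\to0$. Here $\beta\in Z(\mathfrak s)$, and $\beta$ is nilpotent by continuity of the characteristic polynomial.

Each $\sigma_n$ has the form $a\diamond b$. The set of all $a\diamond b$ is the moment image of $\bar R^0$ acting on $\mathfrak n\otimes\mathbb C$, so it is closed by Lemma 3(1). It remains to prove that $p_n'\to0$.

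**Step 4: a conserved quantity.** Fix $n$ and drop the index. Put $D=\operatorname{im}B_\tau$. The vectors $p$ and $p'$ have the same orthogonal projection $p^0$ to $\ker B_\tau$. Let $\Gamma$ be the identity component of the stabiliser of $(p^0,\tau)$ in $\bar R$.

On $D$ write $B_\tau=i\Lambda^2$, where $i$ is an orthogonal complex structure and $\Lambda$ is positive symmetric. These operators commute with each other and with $\Gamma$. Let $D_j$ be the eigenspaces of $\Lambda$. For $u\in D$ and $\eta\in\operatorname{Lie}\Gamma$ put
$$p(u)=p^0+\Lambda u,\qquad \langle\phi(u),\eta\rangle=\tfrac12\langle iu,\eta u\rangle .$$

Write $p=p(u)$ and $p'=p(u')$. The $D$-component of $w$ is then $-i\Lambda^{-1}(u'-u)$. For $\eta\in\operatorname{Lie}\Gamma$ we have $\eta p^0=0$ and $\eta\tau=0$, and $i\eta$ is symmetric on $D$. Hence
$$\langle\sigma,\eta\rangle=-\tfrac12\langle u+u',\,i\eta(u'-u)\rangle=\langle\phi(u')-\phi(u),\eta\rangle.\tag{4.4}$$

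Now keep $p$ and $p'$ fixed, and vary $z$ and the $\ker B_\tau$-component of $w$. Then $\sigma$ sweeps out a coset of the subspace
$$\{w^0\diamond\tfrac12(p+p')+z\diamond\tau:\ w^0\in\ker B_\tau,\ z\in\mathfrak z\}\subset\bar{\mathfrak r}^*.$$
If $\eta\in\bar{\mathfrak r}$ annihilates this subspace, then $\eta\tau=0$. Such an $\eta$ preserves $\ker B_\tau$, so the remaining condition on it is $\eta p^0=0$. The subspace is therefore the annihilator of $\operatorname{Lie}\Gamma$.

These computations apply to any pair of points of $D$. With (4.4), they show that we can arrange $\sigma=0$ whenever the two values of $\phi$ agree:
$$\phi(u^{(1)})=\phi(u^{(2)})\ \Longrightarrow\ (0,p(u^{(1)}),\tau)\text{ and }(0,p(u^{(2)}),\tau)\text{ lie in one }N\text{-orbit}.\tag{4.5}$$
All these points lie in $\mathfrak l^\circ$.

**Step 5: $p_n'\to0$.** Suppose $\lim p_n'\ne0$. Then $\tau_n\ne0$ for large $n$.

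The representation of $\bar R$ on $\mathfrak n$ has finitely many orbit types. For a fixed $\Gamma$, the irreducible constituents of the $D_j$ occur in $W\otimes\mathbb C$. So only finitely many isomorphism types of $(\Gamma,D_1,\dots,D_k)$ arise, and the constant in Lemma 3(2) can be taken independent of $n$.

We now construct sets $\gamma_n$, again dropping the index.

If $\phi(u_*)=0$ for some $u_*\neq0$, let $\gamma_n$ be the segment of $\{(0,p(su_*),\tau):s\ge0\}$ from $(0,p^0,\tau)$ to a point of size one. Its initial point tends to zero as $n\to\infty$.

Otherwise let
$$\gamma_n=\{(0,p(\tilde u),\tau):\ \phi(\tilde u)=\phi(u')\}.$$
This set is compact and connected by Lemma 3(3). It contains $(0,p',\tau)$, whose size is bounded below. By Lemma 3(2) and (4.4), it also contains a point $(0,p(u''),\tau)$ with
$$|p(u'')|^2\le|p|^2+c'\,\|B_\tau\|\,|\sigma|,$$
where $c'$ is independent of $n$. The right side tends to zero, because $p_n,\tau_n\to0$ and $\sigma_n$ converges.

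In both cases $\gamma_n$ lies in $\mathfrak l^\circ$ and, by (4.5), in one orbit. So Lemma 2(b) applies with $\mathfrak a=\mathfrak z$, and $L$ leaks. This contradiction completes the proof. ∎

## 5. Proof of Theorem B

### Case 2

Assume that $m$ is robustly $G$-stable. We prove the structural assertions and show that $E_h$ has no nonzero zero in $\Sigma\cap(Z(\mathfrak h)\times V)$. Since $\mathcal Z\subset Z(\mathfrak h)$, Theorem A then gives both equivalences.

Choose a $K$-fixed velocity $\xi$, and write $Q_\xi(v)=\frac12\omega(Av,v)$ with $A\in\mathfrak{sp}(V)$.

**Step 1: the linear flow lies in a torus.** The Hamiltonian $\langle\nu,\xi\rangle+Q_\xi(v)$ has flow $(\exp(-t\xi)\cdot\nu,\ e^{tA}v)$. By robustness, $0\in\Sigma$ is stable for this flow. The flow commutes with dilations, so all its orbits in $\Sigma$ are bounded.

The set $\Sigma$ projects onto $V$ and contains $\mathfrak k^\circ\times\{0\}$. Therefore $e^{tA}$ is bounded, and so is $\exp(t\operatorname{ad}\xi)$ on $\mathfrak h/\mathfrak k$.

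Use the real Jordan decomposition in the algebraic Lie algebra $\mathfrak h$ to write $\xi=\xi_e+\zeta$. Here $\xi_e$ is elliptic and $\zeta$ is the sum of the hyperbolic and nilpotent parts. Both are $K$-fixed, by uniqueness of the decomposition. Boundedness gives $[\zeta,\mathfrak h]\subset\mathfrak k$, and hence $[\zeta,[\zeta,\eta]]=0$ for all $\eta\in\mathfrak h$.

By Jacobson's lemma, this identity makes $[\zeta,\eta]$ a nilpotent matrix. It lies in $\mathfrak k$, whose elements are semisimple, so it is zero. Thus $\zeta$ is central. The function $\langle\nu,\zeta\rangle$ therefore has zero Hamiltonian vector field on $P$ and vanishes on $Z(\mathfrak h)$.

Put $\theta=(-\xi_e,A)$. The closure $T$ of $\exp\mathbb R\theta$ is a torus in $H\times Sp(V)$ that commutes with $K$, and
$$E_h=\langle\nu,\zeta\rangle+J^\theta .$$

**Step 2: nearby groups do not leak.** For $\theta'\in\mathfrak t$ put $C_{\theta'}=K\cdot\overline{\exp\mathbb R\theta'}$. Suppose $C_{\theta'}$ leaks, by means of a function $f$. Consider the $K$-invariant Hamiltonian
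$$F=\langle\nu,\zeta\rangle+J^{\theta'}+f.$$
Its flow is the flow of $f$ composed with $\exp(t\theta')$, which preserves a $KT$-invariant size. Since $J_{C_{\theta'}}^{-1}(0)\subset\Sigma$, the point $0\in\Sigma$ is unstable for $F$.

By (2.3), the function $E$ associated with $F$ is $\langle\nu,\zeta\rangle+J^{\theta'}$. Robustness therefore gives:
$$C_{\theta'}\text{ does not leak for any }\theta'\in\mathfrak t\text{ close enough to }\theta.\tag{5.1}$$

Choose a maximal compact subgroup $L\subset H$ containing the projection of $KT$. If $L$ leaked on $\mathfrak h^*$, the same function and trajectories, with $v=0$, would make $C_\theta=KT$ leak on $P$. So Proposition 4 applies, and the structural assertions follow.

From now on suppose, for a contradiction, that
$$y=(\beta+a\diamond b,\ v)\in\Sigma\setminus\{0\},\qquad E_h(y)=0,$$
with $\beta,a,b$ as in (4.1). Then $J^\theta(y)=0$. Replacing $a$ by its orthogonal projection to $T_b(Rb)$ does not change $a\diamond b$, so we assume $a\in T_b(Rb)$.

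**Step 3: an auxiliary symplectic manifold.** Put
$$Y=(R\cdot\beta)\times T^*(Rb)\times V.$$
Using the inner product, write points of $T^*(Rb)$ as pairs $(a',b')$ with $b'\in Rb$ and $a'\in T_{b'}(Rb)$. Define
$$\Psi:Y\to P,\qquad\Psi(\beta',a',b',v')=(\beta'+a'\diamond b',\ v').$$
Then $y=\Psi(\tilde y)$, where $\tilde y=(\beta,a,b,v)$.

Give the three factors their standard symplectic forms, with signs chosen so that $J\circ\Psi$ is the moment map of $R\times Sp(V)$. The dilations
$$\delta_s(\beta',a',b',v')=(s\beta',sa',b',\sqrt s\,v')$$
preserve $Y$ and commute with this action, and $\Psi\delta_s=\delta_s\Psi$.

Let a compact group $C$ act on $Y$ through $R\times Sp(V)$. For a stabiliser $\Gamma\subset C$, let $Y_\Gamma$ be the manifold of points with stabiliser exactly $\Gamma$. Let $\Pi_\Gamma\subset\mathfrak c^*$ be the space of $\Gamma$-fixed covectors that annihilate $\operatorname{Lie}\Gamma$. Then
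$$J_C\circ\Psi\text{ restricts to a submersion }Y_\Gamma\to\Pi_\Gamma.\tag{5.2}$$
Indeed, at a point of $Y_\Gamma$ the differential of the moment map is $\Gamma$-equivariant and has image $(\operatorname{Lie}\Gamma)^\circ$. Taking $\Gamma$-fixed parts shows that it maps the tangent space of $Y_\Gamma$ onto $\Pi_\Gamma$. The value of the moment map also lies in $\Pi_\Gamma$, because it equals the derivative along the dilation orbit, which stays in $Y_\Gamma$.

**Step 4: creating a resonance.** Apply (5.2) to $K\times T$ and the stabiliser $\Gamma$ of $\tilde y$. The moment value at $\tilde y$ is $(0,\kappa)\in\mathfrak k^*\oplus\mathfrak t^*$, with $\langle\kappa,\theta\rangle=0$.

If $\kappa=0$, put $\theta'=\theta$ and $\tilde y'=\tilde y$.

Suppose $\kappa\ne0$. The space $\Pi_\Gamma\cap\mathfrak t^*$ is the annihilator of the Lie algebra of a closed subgroup of $T$, namely the projection of $\Gamma$. It is therefore a rational subspace, and it contains $\kappa$. By (5.2), there are points $\tilde y'$ arbitrarily near $\tilde y$ with moment value $(0,\kappa')$ and $\kappa'$ rational.

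As $\kappa'\to\kappa$, the distance from $\theta$ to the rational hyperplane $\ker\kappa'$ tends to zero. So we can choose $\tilde y'$ and a rational $\theta'\in\ker\kappa'$ with $\theta'$ as close to $\theta$ as we wish. The subgroup $\exp\mathbb R\theta'$ is then closed.

In both cases we obtain a group $C=C_{\theta'}$ to which (5.1) applies, and a point $\tilde y'=(\beta',a',b',v')$ with
$$\Psi(\tilde y')\neq0,\qquad J_C(\Psi(\tilde y'))=0.$$

**Step 5: this group leaks.** If $b'=0$, then $\Psi(\tilde y')=(\beta',v')$ with $\beta'$ nilpotent, and Lemma 2(a) applies.

Suppose $b'\ne0$. Define $\Psi_\epsilon:Y\to P$ by the right side of (4.3) in the $\mathfrak h^*$-component and by the identity on $V$. These maps are equivariant and depend smoothly on $\epsilon$, and $\Psi_0=\Psi$.

For $\epsilon>0$, the map $\Psi_\epsilon$ sends each connected component of $Y$ into a single set $\mathcal O\times V$. This follows from (4.3), because $S$ is transitive on each component of $R\cdot\beta$ and fixes $\mathfrak n$, while $U$ is transitive on each component of $Rb$ and fixes $\mathfrak s^*$.

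Now let $\Gamma$ be the stabiliser of $\tilde y'$ in $C$. The difference $J_C\Psi_\epsilon-J_C\Psi$ is the pullback to $\mathfrak c$ of $-\frac\epsilon2w\diamond B_\tau w$. On $Y_\Gamma$ this covector is $\Gamma$-fixed, by equivariance. It annihilates $\operatorname{Lie}\Gamma$, because $\Gamma$ fixes $w$. So $J_C\Psi_\epsilon$ maps $Y_\Gamma$ into $\Pi_\Gamma$.

At $\epsilon=0$ this map is a submersion, by (5.2), and it vanishes on the compact arc $\{\delta_s\tilde y':1/n\le s\le1\}$. By the implicit function theorem, for small $\epsilon$ its zero set contains a path that converges uniformly to this arc as $\epsilon\to0$. Choose $\epsilon_n>0$ tending to zero fast enough, and let $\gamma_n$ be the image of the corresponding path under $\Psi_{\epsilon_n}$.

Each $\gamma_n$ lies in $J_C^{-1}(0)$ and in one set $\mathcal O_n\times V$. The sizes of its endpoints tend to $0$ and to $\|\Psi(\tilde y')\|>0$. On $\gamma_n$ we have
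$$\nu|_{\mathfrak n}=(\epsilon_np+\epsilon_n^2B_\tau w,\ \epsilon_n^3\tau).$$
This tends uniformly to zero. It never vanishes, because $(p,\tau)\neq0$. So Lemma 2(b) applies with $\mathfrak a=\mathfrak n$.

Thus $C$ leaks, contradicting (5.1). This proves case 2.

### Case 1

Suppose $\mathcal Z=0$ and $(\star)$ fails. Choose a $K$-fixed velocity $\xi$. Then $Q_\xi$ vanishes at a nonzero point of $\Phi_V^{-1}(0)$.

Apply case 2 to the compact group $K$ acting on $V$, with Hamiltonian $Q_\xi$ and equilibrium $0$. It yields $K$-invariant smooth functions $F_0$ on $V$ for which $0$ is an unstable equilibrium, with quadratic parts arbitrarily close to $Q_\xi$.

Put $F=\langle\nu,\xi\rangle+F_0(v)$. Its function $E$ is arbitrarily close to $E_h$. By (2.2), the variable $v$ follows the flow of $F_0$ as long as the solution stays in the local model, whether or not $\mu$ is split. Every small $v$ lifts to the small point $(\Phi_V(v),v)\in\Sigma$. So $m$ is unstable for $F$, and it is not robustly stable for $h$.

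Together with Theorem A, this proves case 1. ∎

## 6. Examples and comparison with earlier tests

**6.1. Neither of Lerman's two hypotheses is needed.** Let $G=\operatorname{Spin}(4)\ltimes\mathbb R^4$ act on $T^*\mathbb R^4\times\mathbb C^2\times\mathbb C^2$. The two factors of $\operatorname{Spin}(4)=SU(2)\times SU(2)$ act on the two spinors $z_\pm$. Take $m=0$ and
$$h=\tfrac12|p|^2+c_+|z_+|^2+c_-|z_-|^2+(\text{any invariant terms of order}\ge3).$$
Here $H=G$, $K=\operatorname{Spin}(4)$ and $V=\mathbb C^2\oplus\mathbb C^2$.

The cone $Z(\mathfrak h)$ consists of the decomposable two-forms, that is, those whose self-dual and anti-self-dual parts have equal length. So $\Phi_V(z)\in Z(\mathfrak h)$ exactly when $|z_+|=|z_-|$. By Theorem B,
$$m\text{ is robustly }H\text{-stable}\iff c_++c_-\ne0 .$$

There is no invariant inner product on $\mathfrak g$, the orbit space $\mathfrak g^*/G$ is not Hausdorff at $0$, and the action is not locally free at $m$. If $c_+c_-<0$, no $Q_\xi$ is definite, because its average over $K$ is the indefinite form $Q_0$.

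**6.2. When the test of [MR1, MR2] is optimal.** Suppose $\mathcal Z=0$ and $K^0$ is a torus. Then $(\star)$ holds if and only if some $Q_\xi$ is definite.

One direction is clear. For the other, take a $K$-invariant $Q_\xi$. Theorem A, applied to $K$ acting on $V$, shows that its flow is bounded. Diagonalising this flow together with $K^0$ gives
$$(\Phi_V,Q_\xi)(v)=\sum_j|v_j|^2w_j,\qquad w_j\in\mathfrak k^*\oplus\mathbb R .$$
By $(\star)$, the convex hull of the $w_j$ misses $0$. So some linear functional is positive on all $w_j$, and it can be chosen with nonzero last coefficient. By (1.1), this gives a definite $Q_{\xi+\eta}$.

For nonabelian isotropy the equivalence fails. Let $SU(2)$ act diagonally on $\mathbb C^2\oplus\mathbb C^2$, and take $h=2|z_1|^2-|z_2|^2$. On $\Phi_V^{-1}(0)$ we have $|z_1|=|z_2|$, so $(\star)$ holds. The averaging argument of 6.1 shows that no $Q_\xi$ is definite.

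**6.3. Axisymmetric relative equilibria.** In [PRW2], $G=SE(2)\times\mathbb R\times SO(2)$, the isotropy group is the diagonal circle, and $H=G$. The cone $Z(\mathfrak h)$ is the line of angular momenta of the $SE(2)$ factor. It maps isomorphically onto $\mathfrak k^*$.

So robust stability is equivalent to definiteness of $Q_\xi$ for the one velocity that annihilates this line. This is the energy–momentum region of [PRW2]. By Theorem B, no open condition on the velocity and slice Hessian can enlarge it.

**6.4. Finite isotropy.** In case 2 of Theorem B, suppose $K$ is finite and $V\neq0$. Then $m$ is robustly $G$-stable if and only if $Q_\xi$ is definite and $\mathfrak h$ is a compact Lie algebra.

Indeed, here $\Sigma=P$, and taking $\nu=0$ forces definiteness. Since $Z(\mathfrak h)=-Z(\mathfrak h)$, any nonzero $\nu\in Z(\mathfrak h)$ would then give a solution of $\pm\langle\nu,\xi\rangle+Q_\xi(v)=0$. Finally, $Z(\mathfrak h)=0$ exactly when $\operatorname{Ad}(H^0)$ is bounded on $\mathfrak h$.

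**6.5. The algebraic hypothesis cannot simply be dropped.** Let $G$ be the three-dimensional Heisenberg group modulo an infinite cyclic central subgroup. It acts properly on $T^*\mathbb R^2$ through translations of $\mathbb R^2$. Every relative equilibrium is $G$-stable, by conservation of linear momentum.

At $\mu=0$ we have $V=0$, and $\Sigma$ is the plane annihilating the centre. The parallel planes are coadjoint orbits, so $\Sigma\subset\mathcal Z$. A linear function on a plane has a nonzero zero, so $(\star)$ fails.
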